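\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\meas}{meas}

\title[A short proof of the weighted central limit theorem]
{A short proof of the weighted central limit theorem for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazzari showed, under RH and the Hughes--Young conjecture on twisted moments, that
$\log|\zeta(1/2+it)|$ is asymptotically Gaussian for the measure
$|\zeta^{(m)}(1/2+it)|^{2k}dt$. We give a short proof in which no sum over zeros has
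to be estimated. The method also gives the case $k=1$ unconditionally, for every $m$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Write $L=\log\log T$. Selberg's central limit theorem \cite{Sel} says that, for each
fixed real $V$,
\begin{equation}\label{CLT}
\lim_{T\to\infty}\frac1T\meas\Big\{t\in[T,2T]:\log|\zeta(1/2+it)|\geq V\sqrt{L/2}\Big\}
=\int_V^\infty e^{-u^2/2}\frac{du}{\sqrt{2\pi}}.
\end{equation}
With large values of zeta in mind, Fazzari \cite{F1,F2} replaced Lebesgue measure by
the probability measure on $[T,2T]$ proportional to
\begin{equation}\label{weight}
|\zeta^{(m)}(1/2+it)|^{2k}dt,
\end{equation}
and found that the Gaussian law persists, with its mean moved to $kL$. In this note we
give a simpler proof of his theorem. For the first two values of $k$ we obtain the
following statement, which in \cite{F2} requires the Riemann Hypothesis (RH) in both
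cases.

\begin{cor}\label{cor}
Let $m\geq0$ be an integer. Suppose that $k=1$, or that $k=2$ and RH holds. Then under
\eqref{weight} the law of $(\log|\zeta(1/2+it)|-kL)/\sqrt{L/2}$ tends to the standard
Gaussian as $T\to\infty$.
\end{cor}

Larger $k$ call for a hypothesis on twisted moments. For $\alpha,\beta\in\mathbb C^k$
put
\begin{align*}
\zeta_{\alpha,\beta}(t)&=\prod_{j=1}^k\zeta(1/2+\alpha_j+it)\,\zeta(1/2+\beta_j-it),\\
Z_{\alpha,\beta}(a,b)&=\sum_{am_1\cdots m_k=bn_1\cdots n_k}\;
\prod_{j=1}^k m_j^{-1/2-\alpha_j}n_j^{-1/2-\beta_j},
\end{align*}
the series being continued meromorphically in the shifts (see \eqref{euler}). Given
subsets $\mathcal S=\{i_1<\dots<i_r\}$ and $\mathcal T=\{l_1<\dots<l_r\}$ of
$\{1,\dots,k\}$, form $(\alpha_{\mathcal S},\beta_{\mathcal T})$ from $(\alpha,\beta)$
by changing each pair $(\alpha_{i_j},\beta_{l_j})$ into $(-\beta_{l_j},-\alpha_{i_j})$,
and let $\sigma(\mathcal S,\mathcal T)=\sum_{j\leq r}(\alpha_{i_j}+\beta_{l_j})$.

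\begin{conj}[Hughes--Young]\label{HY}
There are $\theta,\eta>0$, depending on $k$, such that uniformly for positive integers
$a,b\leq T^\theta$ and shifts $\alpha_j,\beta_j\ll1/\log T$,
\begin{equation}\label{twisted}
\int_T^{2T}\Big(\frac ab\Big)^{-it}\zeta_{\alpha,\beta}(t)\,dt
=\sum_{|\mathcal S|=|\mathcal T|}\int_T^{2T}
Z_{\alpha_{\mathcal S},\beta_{\mathcal T}}(a,b)
\Big(\frac t{2\pi}\Big)^{-\sigma(\mathcal S,\mathcal T)}dt+O(T^{1-\eta}).
\end{equation}
\end{conj}

The main term is the one predicted in \cite[Conjecture 7.1]{HY}. It appears in a
smoothed form in \cite[Conjecture 1]{F2}, and the remark after
Proposition \ref{transfer} shows that our proofs work with either version. The main
theorem of \cite{F2} is the following.

\begin{thm}[Fazzari]\label{main}
Let $k,m\geq0$ be integers. Assume RH, and Conjecture \ref{HY} for $k$. Then under
\eqref{weight} the law of $(\log|\zeta(1/2+it)|-kL)/\sqrt{L/2}$ tends to the standard
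Gaussian as $T\to\infty$.
\end{thm}

The only earlier proof we know is that of \cite{F2}. Its main step is a weighted mean
square bound for the difference between $\log|\zeta|$ and a sum over primes. This
difference is split into five terms by a formula of Tsang. One of them runs over the
zeros, and is controlled by Kirila's sharp bounds for discrete moments of zeta.

We do not estimate this difference. Instead we place $\log|\zeta|$ between two sums
over primes which obey the same Gaussian law. The upper one comes from a pointwise
inequality of Soundararajan. The lower one, $P$, comes from the weight itself. On the
set where $\log|\zeta|\leq P$ we have $|\zeta|^{2k}\leq e^{2kP}$, and if $P$ is short
then $e^{2kP}$ has too little mass for this set to matter. An elementary inequality
between $f$, $f'$ and $f''$ then carries this from $m=0$ to every $m$.

Apart from textbook facts we quote two results. The first is the inequality just
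mentioned \cite[Proposition, with $\lambda=1$]{Sound}: under RH, for large $T$,
$t\in[T,2T]$ and $2\leq x\leq T^2$,
\begin{equation}\label{sound}
\log|\zeta(1/2+it)|\leq\Re\sum_{2\leq n\leq x}
\frac{\Lambda(n)}{n^{1/2+1/\log x+it}\log n}\,\frac{\log(x/n)}{\log x}
+\frac{\log T}{\log x}+O(1).
\end{equation}
(In its short proof the zeros are discarded by positivity.) The second serves only to
normalize the measure. It is Ramachandra's unconditional bound \cite[Theorem 1]{Ram}:
for each integer $k\geq1$,
\begin{equation}\label{rama}
\int_T^{2T}|\zeta(1/2+it)|^{2k}dt\gg_k T(\log T)^{k^2}.
\end{equation}

For $k\geq1$, RH enters only through \eqref{sound}, and one further twisted moment can
take its place.\footnote{A formally verified proof of RH has recently been reported;
see the introduction of \cite{Ji}. Nothing here relies on it, and we keep RH as an
explicit hypothesis.}

\begin{thm}\label{noRH}
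Let $k\geq1$ and $m\geq0$ be integers. If Conjecture \ref{HY} holds for $k$ and for
$k+1$, then the conclusion of Theorem \ref{main} holds without assuming RH.
\end{thm}

As recalled in \cite[Section 1]{F2}, Conjecture \ref{HY} is a theorem for $k=1$
\cite{BCHB,Young} and for $k=2$ \cite{HY,BBLR}. Hence Corollary \ref{cor} follows from
Theorem \ref{noRH} when $k=1$ and from Theorem \ref{main} when $k=2$.

Several of the ideas below are borrowed. The closest work in method is that of Bui,
Evans, Lester and Pratt \cite{BELP} on mollified weights in families of $L$-functions.
They let the weight suppress small central values, they evaluate main terms with a
random model, and they note that a fourth moment would allow a second moment weight.
Comparing an $L$-function with the exponential of a prime sum goes back to
Radziwi{\l}{\l} and Soundararajan \cite{RS}, and the truncation of the exponential at
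the length $T^{1/L^2}$ to Radziwi{\l}{\l} \cite{Rad}. Mixed moments like the one in
Section \ref{sec3} are used in \cite{HRS} and by Hagen and Heap \cite{HH}.
Propositions \ref{transfer} and \ref{primes} are a streamlined form of the Euler
product computation in \cite[Proposition 2.3]{F2}, with Cauchy's formula in the shifts
used as in \cite{Young}. Finally, \eqref{landau} is a localized Landau--Kolmogorov
inequality, which we prove by the familiar division into good and bad intervals
(compare \cite{Kov}).

\section{Proof of Theorem \ref{main}}

For $k=0$ the theorem is \eqref{CLT} (see also the remark closing this section). So we
fix $k\geq1$ and assume Conjecture \ref{HY} for $k$. Throughout, $T$ is large and
implied constants may depend on $k$ and $m$. On $[T,2T]$ define
\[
d\nu_m=\frac{|\zeta^{(m)}(1/2+it)|^{2k}}{T(\log T)^{k^2+2km}}\,dt,\qquad
\|\nu_m\|=\nu_m([T,2T]),\qquad \PP_m=\frac{\nu_m}{\|\nu_m\|}.
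\]

The first step restates the conjecture in terms of independent variables. Let the $X_p$
be independent and uniform on the unit circle, with expectation $\E$, and let
$X(n)=\prod_pX_p^{v_p(n)}$. By a \emph{short polynomial} we mean
\[
F=\sum_{a,b\leq N}c(a,b)X(a)\overline{X(b)}\qquad\text{with}\qquad
N\leq T^{o(1)},\quad \max_{a,b}|c(a,b)|\leq T^{o(1)},
\]
and $F(t)$ denotes its value at $X_p=p^{-it}$. Put
\[
w_p=\prod_{j=1}^k\Big(1-\frac{X_p}{p^{1/2+\alpha_j}}\Big)^{-1}
\Big(1-\frac{\overline{X_p}}{p^{1/2+\beta_j}}\Big)^{-1}.
\]
Call the shifts \emph{admissible} if they all have modulus at most $5k/\log T$. For
such shifts and $p\leq T$ we have
$w_p=|1-X_p/\sqrt p|^{-2k}\big(1+O\big(\frac{\log p}{\sqrt p\log T}\big)\big)$.
Hence $|\E w_p|\gg1$ and
\begin{equation}\label{density}
\frac{w_p}{\E w_p}=1+\frac{2k\,\Re X_p}{\sqrt p}+O(\sqrt p\,\varepsilon_p),
\qquad \varepsilon_p:=\frac1{p^{3/2}}+\frac{\log p}{p\log T}.
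\end{equation}
Note that $\varepsilon_p\ll1/p$ and $\sum_{p\leq T}\varepsilon_p\ll1$. We set
\[
\E_{\alpha,\beta}F=\E\Big[F\prod_{p\leq T}\frac{w_p}{\E w_p}\Big],
\]
which is the integral of $F$ against a complex product measure of total mass $1$.

\begin{prop}\label{transfer}
For every $m\geq0$ and every short polynomial $F$,
\[
\int F(t)\,d\nu_m\ll\sup_{\alpha,\beta}|\E_{\alpha,\beta}F|+T^{-\eta/2},
\]
where the supremum is over admissible shifts.
\end{prop}

\begin{proof}
By multiplicativity, the Euler factor of $Z_{\alpha,\beta}(a,b)$ at $p$ is
$\E[X_p^{v_p(a/b)}w_p]$. When all shifts have real part greater than $-1/8$, this
factor is bounded, and for $p\nmid ab$ it equals
$1+\sum_{i,j}p^{-1-\alpha_i-\beta_j}+O(p^{-3/2})$. In that region we therefore have
\begin{equation}\label{euler}
Z_{\alpha,\beta}(a,b)=A_{\alpha,\beta}(a,b)\prod_{i,j=1}^k\zeta(1+\alpha_i+\beta_j),
\end{equation}
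where $A_{\alpha,\beta}(a,b)\ll ab$ is an absolutely convergent Euler product.
Comparing the factors at $p\mid ab$ gives, for admissible shifts and $a,b\leq T$,
\begin{equation}\label{factor}
Z_{\alpha,\beta}(a,b)=Z_{\alpha,\beta}(1,1)\,
\E_{\alpha,\beta}\big[X(a)\overline{X(b)}\big].
\end{equation}

Now let the shifts run over the circles $|\alpha_j|=j/\log T$ and
$|\beta_j|=(k+j)/\log T$. Passing to $(\alpha_{\mathcal S},\beta_{\mathcal T})$ only
permutes these $2k$ moduli, so the sum of any two of the new shifts has modulus at
least $1/\log T$. Thus
$Z_{\alpha_{\mathcal S},\beta_{\mathcal T}}(1,1)\ll(\log T)^{k^2}$ by \eqref{euler}.
Also $(t/2\pi)^{-\sigma(\mathcal S,\mathcal T)}\ll1$. Summing \eqref{twisted} against
$c(a,b)$ and using \eqref{factor}, we get
\[
\int_T^{2T}F(t)\zeta_{\alpha,\beta}(t)\,dt\ll
T(\log T)^{k^2}\sup_{\alpha',\beta'}|\E_{\alpha',\beta'}F|+T^{1-\eta/2}.
\]
The left side is holomorphic in the shifts. Differentiating it $m$ times in each of
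them at the origin turns $\zeta_{\alpha,\beta}(t)$ into
$|\zeta^{(m)}(1/2+it)|^{2k}$. By Cauchy's estimate on our circles, this multiplies
the bound by $O((\log T)^{2km})$.
\end{proof}

\begin{rem*}
This is our only use of the conjecture, and the version in \cite{F2} serves equally
well. Applied to one-term Dirichlet polynomials, that version gives \eqref{twisted}
(with smaller $\theta,\eta$) with each $Z_{\alpha,\beta}(a,b)$ replaced by
\[
\frac1{2\pi i}\int_{(1)}\frac{G(s)}s\Big(\frac t{2\pi}\Big)^{ks}
Z_{\alpha+s,\beta+s}(a,b)\,ds.
\]
Here $G$ is even, entire and rapidly decaying in vertical strips, with $G(0)=1$. Take
shifts on the circles above and $a,b\leq T^{o(1)}$, and move the contour to
$\Re s=-1/10$, where the integral is $O(T^{-1/20})$ by \eqref{euler}. If $G$ is chosen
to vanish at the poles of the zeta factors, as it is in \cite{F2}, the only residue is
$Z_{\alpha,\beta}(a,b)$. If instead $G$ is fixed, the residues add up to the integral
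over $|s|=3k/\log T$. This is an average of $Z_{\alpha+s,\beta+s}(a,b)$ with bounded
weights independent of $a,b$. The shifts in it are admissible and satisfy
$|\alpha_i+\beta_j+2s|\geq1/\log T$, so the proof is unchanged.
\end{rem*}

The second step shows that a set which is negligible for $|\zeta|^{2k}dt$ is also
negligible for the derivatives.

\begin{prop}\label{contiguity}
For every $m\geq0$ we have $\|\nu_m\|\asymp1$. Moreover, if $E=E_T\subset[T,2T]$ are
measurable sets with $\nu_0(E)\to0$, then $\PP_m(E)\to0$.
\end{prop}

\begin{proof}
Let $q\geq1$ and $\delta,h>0$, and let $f$ be a complex $C^2$ function on a compact
interval $I$ of length at least $h$. We claim that for every measurable $B\subset I$,
\begin{equation}\label{landau}
\int_B|f'|^q\leq\delta^{-q}\int_B|f|^q+2^{q+2}\,\frac\delta h\int_I|f'|^q
+(4h)^q\int_I|f''|^q.
\end{equation}
By subdividing $I$ we may suppose that $h\leq|I|\leq2h$. Let
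$M=\max_I|f'|=|f'(u_0)|$. If $M\leq2\int_I|f''|$, then H\"older's inequality gives
$|I|M^q\leq(4h)^q\int_I|f''|^q$, which suffices. Otherwise $|f'-f'(u_0)|<M/2$ on $I$,
so that
\[
hM^q\leq2^q\int_I|f'|^q\qquad\text{and}\qquad
|f(u)-f(v)|\geq\frac M2|u-v|\quad(u,v\in I).
\]
The set where $|f|\leq\delta M$ then has diameter at most $4\delta$, and contributes at
most $4\delta M^q$ to the left side of \eqref{landau}. Off this set
$|f'|\leq|f|/\delta$. This proves the claim.

Take $q=2k$ and $f(u)=\zeta^{(m)}(1/2+iu/\log T)$ on $[T\log T,2T\log T]$. For fixed
$\delta$ and $h$, \eqref{landau} becomes
\begin{equation}\label{step}
\nu_{m+1}(E)\leq\delta^{-2k}\nu_m(E)+4^{k+1}\,\frac\delta h\,\|\nu_{m+1}\|
+(4h)^{2k}\|\nu_{m+2}\|.
\end{equation}
Proposition \ref{transfer} with $F=1$ gives $\|\nu_m\|\ll1$ for every $m$. If
$\nu_m(E)\to0$, then \eqref{step} with $\delta=h^2$ gives
$\limsup\nu_{m+1}(E)\ll h$ for every $h\in(0,1)$, so $\nu_{m+1}(E)\to0$. By induction,
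$\nu_0(E)\to0$ implies $\nu_m(E)\to0$.

It remains to show that $\|\nu_m\|\gg1$. For $m=0$ this is \eqref{rama}. The functional
equation gives $\zeta(1/2+it)=e^{-i\vartheta(t)}H(t)$ with $H,\vartheta$ real and
$\vartheta'(t)\sim\frac12\log t$. So
$|\zeta'(1/2+it)|\geq\vartheta'(t)|\zeta(1/2+it)|$, which settles $m=1$. Finally,
\eqref{step} with $E=[T,2T]$ and $\delta=h/4^{k+2}$ gives
$\|\nu_{m+1}\|\ll h^{-2k}+h^{2k}\|\nu_{m+2}\|$, with a constant independent of $h$.
Taking $h$ to be a large constant, we see that $\|\nu_{m+1}\|\gg1$ implies
$\|\nu_{m+2}\|\gg1$.
\end{proof}

The third step is the central limit theorem for sums over primes.

\begin{prop}\label{primes}
Let $x\leq T^{o(1)}$, and let $c_p,d_p\in[0,1]$, possibly depending on $T$, satisfy
$\sum_{p\leq x}c_p/p=L+o(\sqrt L)$. Put
\[
R=\sum_{p\leq x}R_p,\qquad
R_p=\Re\Big(\frac{c_pX_p}{\sqrt p}+\frac{d_pX_p^2}p\Big),\qquad
Y=\frac{R-kL}{\sqrt{L/2}}.
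\]
Then, for every $m\geq0$, the law of $Y(t)$ under $\PP_m$ tends to the standard
Gaussian.
\end{prop}

\begin{proof}
For bounded complex $z$ we have
\[
e^{zR_p}-1=zR_p+\frac{z^2c_p^2(\Re X_p)^2}{2p}+O(|z|p^{-3/2}).
\]
Multiply by \eqref{density} and take expectations, using $\E R_p=0$ and
$\E(\Re X_p)^2=1/2$. By independence we obtain, uniformly in admissible shifts,
\begin{equation}\label{mgf}
\E_{\alpha,\beta}\,e^{zR}=\prod_{p\leq x}
\Big(1+\frac{kc_pz}p+\frac{c_p^2z^2}{4p}+O(|z|\varepsilon_p)\Big).
\end{equation}
Since $2c_p-1\leq c_p^2\leq c_p$ and $\sum_{p\leq x}1/p\leq L+O(1)$, we have
$\sum_{p\leq x}c_p^2/p\sim L$. Put $z=u/\sqrt{L/2}$ with $|u|\leq1$. Each factor in
\eqref{mgf} is then $1+O(|z|/p)$, and taking logarithms gives
\[
\E_{\alpha,\beta}\,e^{uY}
=\exp\Big(kz\Big(\sum_{p\leq x}\frac{c_p}p-L\Big)
+\frac{z^2}4\sum_{p\leq x}\frac{c_p^2}p+O(|z|)\Big)=e^{u^2/2}+o(1),
\]
uniformly in $u,\alpha,\beta$. Fix $n$, and let $g_n$ be the $n$-th moment of the
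standard Gaussian. Cauchy's formula in $u$ shows that
$\E_{\alpha,\beta}[Y^n-g_n]=o(1)$ uniformly. As $Y^n-g_n$ is a short polynomial,
Proposition \ref{transfer} and the bound $\|\nu_m\|\gg1$ give
$\int Y(t)^nd\PP_m\to g_n$. The method of moments concludes the proof.
\end{proof}

The last step bounds $\log|\zeta|$ from below. Let
\[
y=T^{1/L^2},\qquad P=\sum_{p\leq y}\frac{\Re X_p}{\sqrt p},\qquad
\mathcal G=\{t\in[T,2T]:|P(t)|\leq(k+1)L\}.
\]
Since $\sum_{p\leq y}1/p=L+O(\log L)$, Proposition \ref{primes} applies to $P$. In
particular the complement of $\mathcal G$ has $\nu_0$-measure $o(1)$. Let also
$J=\lfloor L^{3/2}\rfloor$ and $D(u)=\sum_{j=0}^{2J}u^j/j!$. Then
\begin{equation}\label{taylor}
D(u)>0\quad(u\in\mathbb R),\qquad e^u\leq2D(u)\quad(u\leq J/2).
\end{equation}
Indeed, $D(u)\geq e^u$ for $u\leq0$ by Taylor's theorem, and $D(u)\geq1$ for $u\geq0$,
while for $0\leq u\leq J/2$ we have $e^u-D(u)\leq\sum_{j>2J}(e/4)^j\leq1$. Since
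$y^{2J}=T^{o(1)}$, the polynomial $D(\lambda P)$ is short for each fixed $\lambda$.

\begin{prop}\label{lower}
For every $m\geq0$ we have $\PP_m\big(\log|\zeta(1/2+it)|\leq P(t)\big)\to0$.
\end{prop}

\begin{proof}
Let $E$ be the set in question. By Proposition \ref{contiguity} it is enough to prove
that $\nu_0(E\cap\mathcal G)\to0$. The mean of $(a/b)^{-it}$ over $[T,2T]$ is
$\E[X(a)\overline{X(b)}]+O(ab/T)$, so the definition of $E$ and \eqref{taylor} give
\begin{align*}
\frac1T\int_{E\cap\mathcal G}|\zeta(1/2+it)|^{2k}dt
&\leq\frac1T\int_{\mathcal G}e^{2kP(t)}dt\\
&\leq\frac2T\int_T^{2T}D(2kP(t))\,dt=2\,\E D(2kP)+o(1).
\end{align*}
The odd moments of $P$ vanish, and
$\E e^{u\Re X_p}=\sum_j(u/2)^{2j}/j!^2\leq e^{u^2/4}$ for real $u$. Hence
\[
\E D(2kP)\leq\E e^{2kP}\leq\prod_{p\leq y}e^{k^2/p}\ll(\log y)^{k^2}.
\]
Thus $\nu_0(E\cap\mathcal G)\ll(\log y/\log T)^{k^2}=L^{-2k^2}$, which tends to $0$.
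\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Apply \eqref{sound} with $x=T^{1/\log L}$. Cubes and higher powers of primes contribute
$O(1)$. The primes and their squares form a sum $R(t)$ of the shape in
Proposition \ref{primes}, with $0\leq d_p\leq1/2$ and
\[
c_p=p^{-1/\log x}\Big(1-\frac{\log p}{\log x}\Big)=1+O\Big(\frac{\log p}{\log x}\Big).
\]
Thus $\sum_{p\leq x}c_p/p=\log\log x+O(1)=L+o(\sqrt L)$, as that proposition requires.
By \eqref{sound} and Proposition \ref{lower},
\[
P(t)\leq\log|\zeta(1/2+it)|\leq R(t)+2\log L
\]
with $\PP_m$-probability $1-o(1)$. Subtract $kL$ and divide by $\sqrt{L/2}$. By
Proposition \ref{primes} the distribution functions of both outer terms tend to that of
the standard Gaussian, and therefore so does that of the middle term. \qed

\begin{rem*}
The case $k=0$ can also be obtained without quoting \eqref{CLT}. Here $w_p=1$,
\eqref{twisted} is trivial and $\nu_m=dt/T$, so Proposition \ref{primes} holds as it
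stands. Under RH, Littlewood's lemma gives
$\int_T^{2T}\log|\zeta(1/2+it)|\,dt\ll\log T$ (see \cite[\S9.15]{Tit}). So the
non-negative function $R(t)+2\log L-\log|\zeta(1/2+it)|$ has mean $O(\log L)$, and by
Markov's inequality it is $o(\sqrt L)$ in probability.
\end{rem*}

\section{Proof of Theorem \ref{noRH}}\label{sec3}

None of the four propositions above uses RH, so we only need a new upper bound for
$\log|\zeta|$. Let $E$ be the set of $t\in\mathcal G$ with
\[
\log|\zeta(1/2+it)|>P(t)+(2k+2)\log L.
\]
We show that $\nu_0(E)\to0$. By \eqref{taylor},
\begin{equation}\label{mixed}
\int_E|\zeta(1/2+it)|^{2k}dt\leq
\frac2{L^{4k+4}}\int_T^{2T}D(-2P(t))\,|\zeta(1/2+it)|^{2k+2}dt.
\end{equation}
Form $\E_{\alpha,\beta}$ with $k+1$ in place of $k$, and let
$\phi(z)=\E_{\alpha,\beta}\,e^{zP}$. From \eqref{mgf} and the inequality
$|1+v|\leq\exp(\Re v+|v|^2/2)$ we get
\[
\phi(z)\ll(\log y)^{\Re((k+1)z+z^2/4)}\qquad(|z|\leq4),
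\]
uniformly in admissible shifts. Now $\E_{\alpha,\beta}D(-2P)$ is the value at $z=-2$ of
the Taylor polynomial of $\phi$ of degree $2J$ about $0$. Cauchy's estimate on $|z|=4$
therefore gives
\[
\E_{\alpha,\beta}D(-2P)=\phi(-2)+O\big(4^{-J}(\log y)^{4k+8}\big)\ll(\log y)^{-2k-1},
\]
since $4^{-J}$ is smaller than any fixed power of $1/\log T$. By
Proposition \ref{transfer} for $k+1$ and $m=0$, the right side of \eqref{mixed} is
\[
\ll L^{-4k-4}\,T(\log T)^{(k+1)^2}(\log y)^{-2k-1}=L^{-2}\,T(\log T)^{k^2}.
\]
Hence $\nu_0(E)\to0$. The complement of $\mathcal G$ also has $\nu_0$-measure $o(1)$,
so Propositions \ref{contiguity} and \ref{lower} show that
\[
P(t)\leq\log|\zeta(1/2+it)|\leq P(t)+(2k+2)\log L
\]
with $\PP_m$-probability $1-o(1)$. The theorem follows from Proposition \ref{primes}
applied to $P$. \qed

\end{document}
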